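\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\title{Can the Higgs Field Be the Direction of Time?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Woit has argued (\cite{doomed},\cite{etu}) that Euclidean four-dimensional geometry, with the Higgs field as the direction of imaginary time, supplies the right kinematics for gravity and the Standard Model, so that only the dynamics is missing. We show that the kinematics has to be changed, because it makes weak isospin gravitate as angular momentum. With the standard actions the metric has a ghost at the $W$ mass, and a sum rule shows that local corrections to the chiral gravitational action cannot restore reflection positivity. Our main theorem is non-perturbative: in any Wightman theory, a gravitational source whose angular momentum includes an internal charge violates either Lorentz invariance or positivity, even if only neutral observables are kept. Moving the fields to twistor space does not avoid the problem. Restricting them to a section of twistor space does, and leads to a complete classical action with all of the proposed quantum numbers.
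\end{abstract}

\section{Geometry in terms of a tetrad and a time direction}

We identify $\mathbf R^4$ with the quaternions, with imaginary units $q_1,q_2,q_3$, on which $Spin(4)=SU(2)_L\times SU(2)_R$ acts by $x\mapsto g_Lxg_R^{-1}$. The four-dimensional part of the proposal of \cite{doomed} and \cite{etu} uses the following data on a manifold $M$:
\begin{itemize}
\item Two $SU(2)$ bundles $S_L,S_R$, and a tetrad $e$ identifying $TM$ with the bundle $\Hom_{\mathbf H}(S_R,S_L)$.
\item A connection $\omega_R=\frac12\omega_R^iq_i$ on $S_R$, the chiral spin connection of gravity.
\item A connection $\omega_L=\frac12\omega_L^iq_i$ on $S_L$, the weak gauge field.
\item A section $\Phi$ of $\Hom_{\mathbf H}(S_R,S_L)$, which is the Higgs field. The vector field $e^{-1}\Phi$ is the direction of imaginary time.
\end{itemize}
Related uses of the two chiral halves of the spin connection appear in \cite{np} and \cite{ams}, and a $Spin(4)$ theory with a different kind of clock field appears in \cite{kzz}.

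Where $\Phi\neq0$, write $\Phi=\rho n$ with $|n|=1$. The $SU(2)_L$-invariant fields are $\rho$, $\omega_R$ and
$$\theta=\bar n e=\theta^0+\theta^iq_i,\qquad W^iq_i=2\bar n\,(dn+\omega_Ln-n\omega_R).$$
In the gauge $n=1$ one has $W^i=\omega_L^i-\omega_R^i$. The chiral action for gravity (\cite{cdjm},\cite{krasnov}) is
\begin{equation}\label{eq:chiral}
S_0=M_P^2\int\Sigma^i\wedge F^i(\omega_R),\qquad
\Sigma^i=\theta^0\wedge\theta^i-\tfrac12\epsilon_{ijk}\theta^j\wedge\theta^k,
\end{equation}
where $\Sigma^iq_i=\frac12\bar e\wedge e$ and $F^i(\omega)=d\omega^i+\frac12\epsilon_{ijk}\omega^j\wedge\omega^k$. Section 3.2 of \cite{etu} suggests giving the other fields their usual action
\begin{equation}\label{eq:weak}
S_w=\int\Big(\frac1{4g^2}F^i_{\mu\nu}(\omega_L)F^{i\,\mu\nu}(\omega_L)+\frac12|d\rho|^2+\frac{\rho^2}8W^i_\mu W^{i\,\mu}+U(\rho)\Big)\mathrm{vol}_e .
\end{equation}
We take $U(v)=U'(v)=0$ for some $v>0$, so that there is a flat vacuum
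\begin{equation}\label{eq:vac}
n=1,\quad\rho=v,\quad\theta^0=d\tau,\quad\theta^i=dx^i,\quad\omega_L=\omega_R=0 .
\end{equation}

A spatial rotation preserves (\ref{eq:vac}) only when it is accompanied by the same rotation of the index $i$. It therefore acts on both indices of $W^i_\mu$. In the Standard Model, rotations act on $\mu$ alone. Woit notes in \cite{etu} that the action of $SU(2)_R$ on the Higgs field is a difficulty, and proposes twistor space as the cure. In \cite{doomed} he also allows that the Einstein--Hilbert action may have to be replaced at short distances, and in \cite{right} he proposes a different Wick rotation. We will see that none of these steps makes it consistent for rotations to act on isospin.

\section{Reflection positivity and the gravitational action}

Consider perturbations of (\ref{eq:vac}) with Euclidean frequency $\nu$ and spatial momentum of length $\kappa>0$, and put
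$$z=\nu^2+\kappa^2,\qquad\mu=v^2/4,\qquad m^2=g^2\mu .$$
Here $m$ is the $W$ mass. Different helicities decouple in the quadratic action. The only perturbations of helicity $\pm2$ are
$$\delta\theta^i=h_{ij}dx^j,\qquad\omega_R^i=a_{ij}dx^j,\qquad\omega_L^i=w_{ij}dx^j,$$
with $h,a,w$ symmetric, transverse and traceless. They are gauge invariant, since all gauge parameters have helicity $0$ or $\pm1$. The conformal mode and the choice of gauge fixing therefore play no role in what follows.

Let $*$ be the spatial Hodge operator and $(\curl a)_{ij}=\epsilon_{jlk}\partial_la_{ik}$. Then
$$\delta\Sigma^i=h_{ij}(d\tau\wedge dx^j+*dx^j),\qquad
d\omega_R^i=\dot a_{ij}\,d\tau\wedge dx^j+(\curl a)_{ij}*dx^j .$$
Since $\epsilon_{ijk}\epsilon_{ilr}a_{jl}a_{kr}=-a\cdot a$, the quadratic part of (\ref{eq:chiral}) is
\begin{equation}\label{eq:quad}
M_P^2\int\Big(h\cdot(\dot a+\curl a)-\tfrac12a\cdot a\Big)=\frac{M_P^2}2\int\big(|Dh|^2-|a-Dh|^2\big),
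\end{equation}
where $D=\curl-\partial_\tau$. Thus $a=Dh$ is the linearized chiral Levi-Civita connection. The eigenvalues of $\curl$ are $\pm\kappa$, so the symbol of $D$ has modulus squared $z$.

Now replace $S_0$ by a general action $S_g[\theta,\rho,\omega_R]$. We call it \emph{admissible} if:
\begin{itemize}
\item It is real and local, with any finite number of derivatives, and is invariant under $SU(2)_R$ and orientation-preserving diffeomorphisms.
\item It is smooth near (\ref{eq:vac}), which is a critical point.
\item The chiral Levi-Civita connection solves its linearized $\omega_R$ equation.
\item Its term quadratic in $\omega_R$ without derivatives agrees at the vacuum with that of (\ref{eq:chiral}), and $M_P^2>\mu$.
\end{itemize}
This allows a Yang--Mills term for the chiral Levi-Civita connection, conformal gravity terms, higher derivatives of the torsion, and terms that use the time direction $\theta^0$.

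By the third condition there is no cross term between $h$ and $a-Dh$. The quadratic form of $S_g+S_w$ in helicity $2$ is then one half of
\begin{equation}\label{eq:form}
P|h|^2+Q|a-Dh|^2+\mu|w-a|^2+\frac z{g^2}|w|^2 .
\end{equation}
Here $P$ and $Q$ are the symbols of symmetric operators that are real polynomials in $\partial_\tau$ and $\curl$. Since $\curl$ is symmetric and $\partial_\tau$ is antisymmetric, only even powers of $\partial_\tau$ occur. So at fixed $\kappa$ both $P$ and $Q$ are real polynomials in $z$. The last condition gives $Q(0)\to-M_P^2$ as $\kappa\to0$.

Let $G(z)$ be the tree-level propagator of $h$, the $hh$ entry of the inverse of (\ref{eq:form}), and let $C(\tau)$ be its Fourier transform in $\nu$. The spatial metric is even under time reflection. Reflection positivity \cite{os} therefore requires
\begin{equation}\label{eq:rp}
\iint\overline{f(\tau)}\,C(\tau+\tau')f(\tau')\,d\tau\,d\tau'\geq0\qquad\text{for all }f\in C_c^\infty(0,\infty).
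\end{equation}

\begin{theorem}\label{thm:ghost}
For $S_g=S_0$ one has
\begin{equation}\label{eq:ghost}
G=\frac1{M_P^2\,z}-\frac{\mu}{M_P^4}\,\frac1{z+m^2},
\end{equation}
and (\ref{eq:rp}) fails for every $\kappa>0$. For any admissible $S_g$ and all sufficiently small $\kappa>0$, the propagator cannot both be bounded for real $\nu$ and satisfy (\ref{eq:rp}).
\end{theorem}

\begin{proof}
Eliminating $w$ replaces the last two terms of (\ref{eq:form}) by $\Pi|a|^2$, where $\Pi=\mu z/(z+m^2)$. Eliminating $a$ then gives
\begin{equation}\label{eq:inverse}
\frac1G=P+z\eta,\qquad\eta=\frac{Q\Pi}{Q+\Pi}=\frac{\mu zQ}{(z+m^2)Q+\mu z}.
\end{equation}
For $S_0$, equation (\ref{eq:quad}) gives $P=M_P^2z$ and $Q=-M_P^2$, which yields (\ref{eq:ghost}). For $\tau>0$, $C$ is then a positive multiple of $e^{-\kappa\tau}$ minus a positive multiple of $e^{-\tau\sqrt{\kappa^2+m^2}}$. Any $f$ orthogonal to the first exponential but not to the second violates (\ref{eq:rp}).

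In general, take $\kappa$ small enough that $Q(0)<-\mu$. Then $\eta$ is regular at $0$ and $\eta(0)=0$. Its limit at infinity is $\mu$ if $Q$ is not constant, and $\mu Q/(Q+\mu)$ if $Q$ is constant. In both cases $\eta(\infty)>0$. So $\eta$ has at least one pole, its poles $z_j$ are non-zero, and they are exactly the finite poles of $1/G$, with the same orders.

Suppose that $G$ is bounded for real $\nu$ and that (\ref{eq:rp}) holds. As $G$ is rational, $C$ is a multiple of $\delta(\tau)$ plus a continuous, exponentially decaying even function. A bounded continuous function on $(0,\infty)$ satisfying (\ref{eq:rp}) is the Laplace transform of a finite positive measure $\sigma$ on $[0,\infty)$ (\cite{widder}, Chapter VI). Hence
$$G(z)=c+\int\frac{2E\,d\sigma(E)}{z-\kappa^2+E^2},\qquad c\in\mathbf R .$$
Since $G$ is not constant, $1/G$ maps the upper half-plane into itself. A real rational function with this property has only real simple poles, with residues $r_j<0$. It follows that
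$$\eta(z)=\eta(\infty)+\sum_j\frac{r_j}{z_j(z-z_j)} .$$
At $z=0$ this is the sum rule
$$\sum_j\frac{r_j}{z_j^2}=\eta(\infty).$$
The left side is negative and the right side is positive, a contradiction.
\end{proof}

The propagator (\ref{eq:ghost}) resembles that of higher-derivative gravity \cite{stelle}, and the connection between reflection positivity and the residues of a rational propagator is well known \cite{arici}. Here, however, the ghost appears without higher derivatives and at the electroweak scale. It is the helicity $2$ part of the $W$ field.

\section{Isospin and angular momentum in quantum field theory}

Theorem \ref{thm:ghost} leaves several ways out. One could add matter, include loops, couple $W$ to the curvature, or change the relation between $\omega_R$ and the tetrad. One could also hope that the negative norms disappear once everything carrying isospin is declared unobservable. This section treats all of these at once.

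The nearest known results do not settle the question. The Coleman--Mandula theorem \cite{cm} (see also \cite{percacci}) permits the sum of a rotation generator and an internal generator to be a symmetry, and does not say which rotations gravity couples to. The vanishing of the anomalous gravitomagnetic moment (\cite{ko},\cite{cll}) is derived for a source already assumed to generate the usual Lorentz transformations. Coupling an internal current to the spin connection is Witten's twisting \cite{witten}, which is generally expected to spoil unitarity. For K\"ahler--Dirac fermions the failure has recently been analyzed in \cite{ch} and \cite{bv}, using the charged fields of the free theory. The argument below needs no Lagrangian, no scattering theory and no particular form of the coupling.

The matter theory in flat Minkowski space consists of:
\begin{itemize}
\item A finite-dimensional real space $V$ of Hermitian fields, not all constant, satisfying the Wightman axioms with normal commutation relations \cite{sw}. It may include composite fields and derivatives. We write $\Omega$ for the vacuum and $\langle X\rangle$ for vacuum expectations.
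\item The algebra $\mathcal F$ of polynomials in fields smeared with compactly supported test functions, and its bosonic part $\mathcal F_0$. Translations act by $\tau_x$, and $\Lambda\in SL(2,\mathbf C)$ acts by $\beta_\Lambda$.
\item The internal symmetry group $K$ of all invertible linear maps of $V$ that preserve statistics and the Wightman functions. It acts on $\mathcal F$ by automorphisms $\alpha_k$, and its Lie algebra $\mathfrak k$ acts by derivations $\delta_\xi$.
\end{itemize}
We use two standard properties \cite{sw}. The first is clustering: $\langle X\tau_xY\rangle\to\langle X\rangle\langle Y\rangle$ as $x\to\infty$ along a space-like ray. The second is the Reeh--Schlieder property: $X\in\mathcal F$ and $X\Omega=0$ imply $X=0$. We also use the fact that a continuous, bounded, finite-dimensional representation of $SL(2,\mathbf C)$ is trivial.

The group $K$ is compact. Indeed it is closed, and it preserves the form $\sum_j\|\phi(f_j)\Omega\|^2$ on $V$, which is positive definite for a suitable finite set of $f_j$. It also commutes with the Lorentz group, a fact of a familiar kind \cite{lw}. To see this, note that conjugation by Lorentz transformations preserves $K$, so it gives a bounded, and hence trivial, representation on the linear span of $K$. Let $E=\int_K\alpha_k\,dk$ be the average with respect to normalized Haar measure. The \emph{neutral observables} are the elements of $\mathcal A=E\mathcal F$.

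By a \emph{source} we mean an array $t_{\mu\nu}=t_{\nu\mu}$ of complex linear combinations of the Bose fields in $V$. The operator $t(f)=\int t_{\mu\nu}f^{\mu\nu}$ is the first-order coupling to a metric perturbation $f$, taken from the space $\mathcal T$ of complex symmetric test tensors. We do not assume that $t$ is Hermitian, or that it transforms as a tensor under $\beta$. The source obtained from (\ref{eq:weak}) has neither property.

We only impose conditions on correlation functions of $t$ with neutral observables. Let $\mathcal B$ be the algebra freely generated by $\mathcal A$ and by symbols $[f]$, linear in $f\in\mathcal T$. It has an involution given by $A^\sharp=A^*$ and $[f]^\sharp=[\bar f]$, and a Lorentz action given by $A\mapsto\beta_\Lambda A$ and $[f]\mapsto[\Lambda f]$. For $b\in\mathcal B$, let $\hat b\in\mathcal F$ be the result of substituting $t(f)$ for $[f]$, and put $\Gamma(b)=\langle\hat b\rangle$. The conditions are:
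\begin{itemize}
\item[(L)] $\Gamma$ is Lorentz invariant.
\item[(P)] $\Gamma(b^\sharp b)\geq0$ for all $b\in\mathcal B$.
\end{itemize}
Condition (P) says that these correlation functions come from some Hilbert space, not necessarily the original one, in which observables keep their adjoints and a real metric couples to a Hermitian operator. Both conditions refer to Minkowski space, so it does not matter how a Wick rotation was carried out.

Finally, define real test tensors $j_r$ by
$$t(j_r)=\int(x^1t_{02}-x^2t_{01})\,b_0(x^0)\,b_1(|\mathbf x|/r)\,d^4x ,$$
where $b_0,b_1$ are smooth with compact support, $\int b_0=1$, and $b_1=1$ near $0$. Let $L$ be the derivation of $\mathcal F$ generating the action under $\beta$ of rotations about the third axis. We fix its sign so that an ordinary stress tensor would give $L$ in the next formula. We say that the angular momentum of $t$ has \emph{internal part} $\xi\in\mathfrak k$ if, for each $X\in\mathcal F$,
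\begin{equation}\label{eq:ward}
i[t(j_r),X]=(L+\delta_\xi)X\qquad\text{for all large }r .
\end{equation}
Every infinitesimal symmetry that rotates the arguments of the fields in this way, and acts on $V$ by a real matrix preserving statistics, has the form $L+\delta_\xi$. This follows from the definition of $K$.

\begin{theorem}\label{thm:main}
If a source satisfies (L) and (P), and its angular momentum has internal part $\xi$, then $\xi=0$.
\end{theorem}

The proof rests on the following identity. To obtain it we imitate a charged field by a neutral observable whose compensating charge is far away, a device that goes back to Haag and Kastler \cite{hk}.

\begin{lemma}
If (L) and (P) hold, then for all $f,f'\in\mathcal T$ and $\Lambda\in SL(2,\mathbf C)$,
\begin{equation}\label{eq:tensor}
\int_K\alpha_k\big(t(f)\big)\otimes\alpha_k\big(\beta_\Lambda^{-1}t(\Lambda f')-t(f')\big)\,dk=0\quad\text{in }\mathcal F_0\otimes\mathcal F_0 .
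\end{equation}
\end{lemma}

\begin{proof}
Each element of $\mathcal F$ lies in a finite-dimensional representation of $K$, so limits may be exchanged with the integrals below. For $u=f\otimes\phi\in\mathcal T\otimes\mathcal F_0$ define functions on $K$ by
$$c_u(k)=\langle t(f)\,\alpha_k(\phi)\rangle,\qquad\tilde c_u(k)=\langle\alpha_k(\phi^*)\,t(\bar f)\rangle .$$
Extend $c$ linearly and $\tilde c$ antilinearly in $u$, and set
$$(u,u')=\int_K\tilde c_u(k)\,c_{u'}(k)\,dk .$$
We show that this form has finite rank, is Lorentz invariant, and is positive.

\emph{Finite rank.} Let $\mathcal P$ be the finite set of irreducible representations of $K$ that occur among the complexified Bose fields in $V$. Since $c_u(k)=\langle\alpha_{k^{-1}}(t(f))\,\phi\rangle$, each $c_u$ is a linear combination of matrix elements of $\pi(k^{-1})$ with $\pi\in\mathcal P$. These span a finite-dimensional space.

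\emph{Invariance.} For $u=f\otimes\phi$ and $u'=f'\otimes\phi'$,
$$\Gamma\big([f']\,E(\phi'\,\tau_x\phi^*)\,[\tau_x\bar f]\big)
=\int_K\big\langle t(f')\alpha_k(\phi')\;\tau_x\big(\alpha_k(\phi^*)t(\bar f)\big)\big\rangle\,dk .$$
By clustering this tends to $(u,u')$ along every space-like ray. By (L) it is unchanged when $u,u',x$ are replaced by $\Lambda u,\Lambda u',\Lambda x$, where $\Lambda u=\Lambda f\otimes\beta_\Lambda\phi$. Hence $(\Lambda u,\Lambda u')=(u,u')$.

\emph{Positivity.} Let $X,\psi\in\mathcal F_0$. Choose a space-like $x$ so long that $\tau_{nx}X$ is space-like separated from $\psi$ for all $n\geq1$, and put $Z_N=\frac1N\sum_{n=1}^N\tau_{nx}X$. We claim that
\begin{equation}\label{eq:ergodic}
Z_N\,\psi\Omega\longrightarrow\langle X\rangle\,\psi\Omega\quad\text{in norm.}
\end{equation}
We may assume $\langle X\rangle=0$. Clustering then gives $\|Z_N\Omega\|\to0$. With $\psi_1=\psi^*\psi$, locality gives
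$$\|Z_N\psi\Omega\|^2=\langle Z_N\psi_1\Omega\,|\,Z_N\Omega\rangle,\qquad
\|\tau_{nx}(X)\psi_1\Omega\|^2=\langle\psi_1^2\Omega\,|\,\tau_{nx}(X^*X)\Omega\rangle .$$
The second expression is bounded in $n$. So $\|Z_N\psi_1\Omega\|$ is bounded, and the first expression tends to zero. This proves (\ref{eq:ergodic}).

Now let $u=\sum_af_a\otimes\phi_a$ and, for $x$ long enough, consider
$$b_N=\frac1N\sum_{n=1}^N\sum_a[\tau_{nx}f_a]\;E\big(\tau_{nx}(\phi_a)\,\psi\big)\in\mathcal B .$$
Applying (\ref{eq:ergodic}) to $X=\sum_at(f_a)\alpha_k(\phi_a)$ and to $X=\sum_at(\bar f_a)^*\alpha_k(\phi_a)$ gives
$$\widehat{b_N}\,\Omega\to\int c_u(k)\,\alpha_k(\psi)\Omega\,dk,\qquad
\big(\widehat{b_N^\sharp}\big)^*\Omega\to\int\overline{\tilde c_u(k)}\,\alpha_k(\psi)\Omega\,dk .$$
The inner product of the second sequence with the first is $\Gamma(b_N^\sharp b_N)$. So (P) implies
\begin{equation}\label{eq:double}
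\iint\tilde c_u(k)\,c_u(k')\,\langle\alpha_k(\psi)\Omega\,|\,\alpha_{k'}(\psi)\Omega\rangle\,dk\,dk'\geq0 .
\end{equation}
Each $\pi\in\mathcal P$ occurs in $\mathcal F_0$. By the Reeh--Schlieder property, a copy of $\pi$ has a basis $\psi^{(i)}$ for which the vectors $\psi^{(i)}\Omega$ are orthonormal. Summing (\ref{eq:double}) over this basis replaces the inner product by the character $\chi_\pi(k^{-1}k')$. Schur orthogonality gives
$$\sum_{\pi\in\mathcal P}\dim\pi\int\chi_\pi(k^{-1}k')\,c_u(k')\,dk'=c_u(k).$$
Summing the inequalities with weights $\dim\pi$ therefore gives $(u,u)\geq0$.

The quotient of $\mathcal T\otimes\mathcal F_0$ by the null vectors is thus a finite-dimensional unitary representation of $SL(2,\mathbf C)$. It is continuous because the Wightman functions are distributions, so it is trivial. Hence $(u,\Lambda u'-u')=0$ for all $u,u'$. Take $u=\bar f\otimes\phi$ and $u'=f'\otimes\phi'$, and put $Y=\beta_\Lambda^{-1}t(\Lambda f')-t(f')$. Since $\alpha$ and $\beta$ commute, the equation becomes, after $k\mapsto k^{-1}$,
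$$\int_K\langle\phi^*\,\alpha_k(t(f))\rangle\,\langle\alpha_k(Y)\,\phi'\rangle\,dk=0 .$$
By the Reeh--Schlieder property, the functionals $X\mapsto\langle\phi^*X\rangle$ separate the points of $\mathcal F_0$, and so do the functionals $X\mapsto\langle X\phi'\rangle$. This proves (\ref{eq:tensor}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The derivations $\delta_\zeta$, with $\zeta$ running over a basis of $\mathfrak k$, are linearly independent and commute with translations. Since the fields are not all constant, $L$ does not commute with translations. So $L$ and the $\delta_\zeta$ are linearly independent. They remain so on some finite-dimensional $K$-invariant subspace $\mathcal X\subset\mathcal F$.

Let $\Lambda$ be a rotation by $\pi$ about the first axis, so that $\Lambda j_r=-j_r$ and $\beta_\Lambda^{-1}L\beta_\Lambda=-L$. Take $r$ large enough that (\ref{eq:ward}) holds on $\mathcal X$ and on $\beta_\Lambda\mathcal X$, and put
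$$Y=\beta_\Lambda^{-1}t(\Lambda j_r)-t(j_r)=-\beta_\Lambda^{-1}t(j_r)-t(j_r).$$
On $\mathcal X$ we have $i[Y,\cdot\,]=-(-L+\delta_\xi)-(L+\delta_\xi)=-2\delta_\xi$. Conjugating by $\alpha_k$ gives, on $\mathcal X$,
$$i[\alpha_kt(j_r),\cdot\,]=L+\delta_{\Ad(k)\xi},\qquad i[\alpha_kY,\cdot\,]=-2\delta_{\Ad(k)\xi}.$$
Apply the linear map $Z\mapsto i[Z,\cdot\,]|_{\mathcal X}$ to both factors of (\ref{eq:tensor}), with $f=f'=j_r$. The result is
$$\int_K\big(L+\delta_{\Ad(k)\xi}\big)\otimes\delta_{\Ad(k)\xi}\,dk=0 .$$
By linear independence, $\int_K\Ad(k)\xi\otimes\Ad(k)\xi\,dk=0$. Contracting with an invariant inner product on $\mathfrak k$ gives $|\xi|^2=0$.
\end{proof}

Neither hypothesis can be dropped. Take three free scalar fields of equal mass, with stress tensor $T_{\mu\nu}$ and conserved $SO(3)$ currents $J^i_\mu$. Define constant two-forms $s^i$ by $s^i_{jk}=\epsilon_{ijk}$ and $s^i_{0j}=\gamma\delta_{ij}$, and let
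$$t_{\mu\nu}=T_{\mu\nu}+\tfrac12\partial^\lambda\big(s^i_{\lambda\mu}J^i_\nu+s^i_{\lambda\nu}J^i_\mu\big).$$
Integrate by parts in the angular momentum. The terms containing $\gamma$ cancel by current conservation, and the remaining extra term is, up to sign, the charge of $J^3$. So $\xi\neq0$ for every $\gamma$.
\begin{itemize}
\item For real $\gamma$, which corresponds to coupling isospin to Barbero's real connection \cite{barbero}, $t$ is Hermitian and (P) holds.
\item For $\gamma=\pm i$, which corresponds to the chiral connection, (L) holds. Lorentz transformations act on the $s^i$ through $SO(3,\mathbf C)$. The correlation functions are $SO(3)$-invariant polynomials in the $s^i$, and so are $SO(3,\mathbf C)$-invariant.
\end{itemize}

We now return to the geometry of Section 1. Treat the tetrad as a weak background field, with $\theta^0$ proportional to $dx^0$ and with symmetric spatial triad, and let $\omega_R$ be any covariant local function of it. A time-dependent rotation of the coordinates changes only the components $g_{0j}$ of the flat metric. To keep the triad symmetric, it must be accompanied by the same rotation in $SU(2)_R$. The Ward identity of general covariance therefore says that the angular momentum of the source generates this combined transformation, which rotates both indices of $W^i_\mu$.

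\begin{corollary}
Suppose that in flat space the matter sector of a theory with the kinematics of Section 1 is a Wightman theory as above, in which $W^1_\mu,W^2_\mu,W^3_\mu$ are three non-zero Lorentz vector fields. Then no source obeying this Ward identity satisfies both (L) and (P).
\end{corollary}

\begin{proof}
The derivation $L$ acts on $x$ and $\mu$, but not on $i$. So (\ref{eq:ward}) holds with $\delta_\xi W^1_\mu=\pm W^2_\mu\neq0$, and Theorem \ref{thm:main} applies.
\end{proof}

The gravitational action does not enter this statement at all. The same argument applies to any twisted Wightman theory, including K\"ahler--Dirac fermions, whatever local interactions and curvature couplings are added. It does not conflict with \cite{witten}, where passing to a cohomology removes most of the neutral observables.

\section{Fields on twistor space}

In \cite{etu} the fields are moved to the bundle $PT$ whose fiber over a point is the sphere of complex lines $l\subset S_R$. Put $\mathbb T=S_R\oplus S_L$. The proposed identifications are:
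\begin{itemize}
\item Hypercharge acts on the tautological line bundle $l$.
\item Color acts on the rank three bundle $l^\perp\subset\mathbb T$.
\item The Higgs field is a section $H$ of $\Hom(l,S_L)$.
\item A generation of fermions has the quantum numbers of $\Hom(l\oplus l^\perp,S_R\oplus S_L)$.
\end{itemize}
At each point of $PT$ these are the correct representations. However, on every fiber $l$ has degree $-1$, and $l^\perp\cong l^{-1}\oplus S_L$ has degree $1$. Every field configuration therefore has a magnetic monopole on every fiber. Two known effects of monopoles then apply: the loss of global color symmetry (\cite{nm},\cite{bal}) and the conversion of isospin into spin (\cite{jr},\cite{ht}).

\begin{proposition}
(a) For every unitary connection on $l^\perp$ over $PT$, the covariantly constant sections of $\mathfrak{su}(l^\perp)$ form a Lie algebra of dimension at most $4$. So no background leaves color $SU(3)$ unbroken.

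(b) In a rotation-invariant background with $H\neq0$, the space-time components of the charged $W$ field decompose along the fiber into modes of spin $1,2,3,\dots$, in addition to their vector index. There is no mode of spin $0$.
\end{proposition}

\begin{proof}
(a) A covariantly constant section is determined by its value at one point, which commutes with the holonomy along the fiber through that point. The centralizer in $\mathfrak{su}(3)$ of a non-scalar unitary matrix has dimension at most $4$. If all these holonomies were scalar, the bundle on the fiber would be a sum of three copies of one line bundle. Its degree would then be divisible by $3$, but it is $1$.

(b) Rotation invariance makes $|H|$ constant on the fiber over the center of rotation. So $H$ splits $S_L$ there as $H(l)\oplus H(l)^\perp\cong l\oplus l^{-1}$. The charged $W$ is the off-diagonal part of the connection, and takes values in the line bundle $l^{-2}$ of degree $2$. With any lift of the rotation group, this is the homogeneous bundle on $SU(2)/U(1)$ of weight $\pm2$. By Frobenius reciprocity its sections contain each integer spin $j\geq1$ once, and no others.
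\end{proof}

At small gauge coupling the modes in (b) are ordinary fields on space-time. If they are to be Lorentz vectors, their extra spin is a non-zero internal part $\xi$, and Theorem \ref{thm:main} applies as before.

\section{Unification on a section of twistor space}

Both parts of the Proposition depend on using the whole fiber. This suggests keeping the identifications of the last section, but choosing just one line $l$ at each point and treating that choice as a field. The fields on $M$ are now:
\begin{itemize}
\item The fields $e,\omega_R,\omega_L,\Phi$ of Section 1.
\item A line subbundle $l\subset S_R$. This is a section of $PT$, or equivalently an orthogonal almost complex structure. It splits $S_R$ as $l\oplus l^{-1}$.
\item A unitary connection $A$ on $l^\perp$. Since $\det l^\perp\cong l^{-1}$, it induces a connection $B=-\tr A$ on $l$. We write $F_0(A)$ for the traceless part of its curvature.
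\item Anticommuting fields $\psi\in S_R\otimes\mathcal E$ and $\tilde\psi\in(S_L\otimes\mathcal E)^*$, where $\mathcal E$ is the sum of $N_g$ copies of
$$\Hom(l\oplus l^\perp,\;l\oplus l^{-1})\;\oplus\;\Hom(S_L,\;l\oplus l^\perp).$$
\end{itemize}
The second summand has been dualized so that all fermions are right-handed. We write $\psi=(\psi',\psi'')$ for the two parts. The Higgs field is $H=\Phi|_l$. It determines $\Phi$, because $\Phi$ is quaternion-linear.

The essential point is that $S_R$ now has two connections, $\omega_R$ and $B\oplus(-B)$. We use $\omega_R$ for the spinor factor of $\psi$, and we use $\omega_L$, $A$ and $B$ for $\mathcal E$ and for $H$. With these covariant derivatives, and with Clifford multiplication defined by $e$, set
\begin{align}\label{eq:full}
S=S_0+\int\Big(&\frac{|F(\omega_L)|^2}{g^2}+\frac{|F_0(A)|^2}{g_3^2}+\frac{|dB|^2}{g_1^2}+\frac12|\nabla H|^2+U(|H|)\\
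&+\tilde\psi\,\slashed\nabla\psi+\tr(\psi''\Phi\,y\psi')+\tr\big((y^\dagger\tilde\psi')\Phi^\dagger\tilde\psi''\big)\Big)\mathrm{vol}_e .\nonumber
\end{align}
The conventional numerical factors are absorbed in the curvature norms. The Yukawa coupling $y$ acts by an $N_g\times N_g$ matrix on each of the four blocks of $\psi'$. In the last two terms the spinor indices are contracted with the symplectic forms of $S_R$ and $S_L$.

\begin{theorem}\label{thm:model}
(a) On every contractible open set, the action (\ref{eq:full}) and its field equations are equivalent to those of the Euclidean Standard Model with right-handed neutrinos, coupled to chiral first-order gravity.

(b) In the flat vacuum the helicity $2$ propagator is $1/(M_P^2z)$, color is unbroken, and gravity does not mix with the weak bosons at quadratic order.

(c) On a closed manifold, the anomalous changes of baryon and lepton number, defined as the indices of $\slashed\nabla$ weighted by these charges, both equal $\pm N_g\chi(M)$. The common sign depends only on conventions.
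\end{theorem}

\begin{proof}
(a) The action is invariant under gauge transformations of $S_R$, which act transitively on the choices of $l$. So the equation obtained by varying $l$ follows from the others, and we can choose frames in which $l=\mathbf C\oplus0$. In these frames $e$, $\omega_R$, $\omega_L$, $A$, $H\in\mathbf C^2$ and the fermions are independent fields. Normalize hypercharge so that $l$ has weight $1$. Then $l^\perp$ has weight $-\frac13$, and, as in \cite{etu}, the summands of $\mathcal E$ have the following $SU(3)\times SU(2)\times U(1)$ quantum numbers:
$$\begin{array}{lll}
\Hom(l,l)=(1,1)_0&\ \Hom(l,l^{-1})=(1,1)_{-2}&\ \Hom(S_L,l)=(1,2)_1\\[3pt]
\Hom(l^\perp,l)=(3,1)_{\frac43}&\ \Hom(l^\perp,l^{-1})=(3,1)_{-\frac23}&\ \Hom(S_L,l^\perp)=(\bar3,2)_{-\frac13}.
\end{array}$$
These are $\nu_R$, $e_R$, $u_R$, $d_R$ and the conjugates of the two left-handed doublets. The two columns of $\Phi$ are $H$, in $(1,2)_{-1}$, and its conjugate doublet. So the traces in (\ref{eq:full}) are the four standard Yukawa terms and their conjugates. The connection $\omega_R$ occurs only in $S_0$ and on the spinor index of $\psi$, which is the chiral coupling of \cite{cdjm}. The two actions therefore agree term by term.

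(b) In these frames take $H$ constant with $|H|=v$, and let the internal gauge fields and fermions vanish. This background is invariant under constant color transformations. For every $e$ and $\omega_R$, the action $S-S_0$ vanishes there together with its first variation. So it contributes no term involving $\delta e$ or $\delta\omega_R$ to the quadratic action, and (\ref{eq:quad}) gives the propagator.

(c) We use the relation between anomalies and zero modes \cite{thooft}. By the Atiyah--Singer theorem \cite{lm}, the index for a coefficient bundle $\mathcal E'$ is $\pm\int\hat A(M)\ch\mathcal E'$. In four dimensions it is unchanged when $\mathcal E'$ is dualized. The colored parts of $\psi'$ and $\psi''$ have baryon numbers $\frac13$ and $-\frac13$, so each generation contributes
$$\pm\frac13\int\hat A(M)\,\ch(l^{\perp*})\,(\ch S_R-\ch S_L)=\pm\int\big(c_2(S_L)-c_2(S_R)\big).$$
Up to orientation, the last integrand is the Euler class of $\Hom_{\mathbf H}(S_R,S_L)\cong TM$. For leptons, replace $l^\perp$ by $l$ and omit the factor $\frac13$.
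\end{proof}

The field $l$ is a compensator of Stueckelberg type. A compensator is used for a related purpose in the lattice construction of \cite{bv}. Part (a) shows how it avoids Theorem \ref{thm:main}. The action has more gauge symmetry than the $Spin(4)$ we began with, and the extra symmetry rotates the tetrad without rotating isospin. The same symmetry can turn $e^{-1}\Phi$ in any direction, so the identification of the Higgs field with imaginary time has no local physical content.

It does have global content. The manifold must be almost complex, which excludes $S^4$. By (c) and the Poincar\'e--Hopf theorem, the net violation of baryon number is, up to sign, $N_g$ times the signed number of points where the time direction vanishes. On $T^4$, for example, it is zero in every configuration, whereas the usual Standard Model has sectors where it is not.

\section{Conclusions}

The essay \cite{doomed} regards the kinematics of Euclidean twistor unification as settled and the dynamics as open. We have found an obstruction in the kinematics. If the Higgs field identifies the weak bundle with the bundle of right-handed spinors, weak isospin becomes part of the angular momentum to which gravity couples. With the usual weak action, no admissible gravitational action then gives a bounded reflection-positive propagator. More generally, whenever the matter sector is a Wightman theory and the source is a local field, such a coupling violates Lorentz invariance or positivity. This second statement does not depend on the details of the proposal, and it constrains any unification that locks an internal symmetry to spatial rotations.

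The proposed quantum numbers survive. On a section of twistor space they fit into the complete classical action (\ref{eq:full}), which agrees locally with known physics and differs from it in its allowed topological sectors. Our theorems also leave open schemes, such as the one suggested in \cite{right}, in which $SU(2)_L$ does not act on vectors, provided the Higgs field is not then used to tie it to $SU(2)_R$. We have not constructed a short-distance quantum theory of gravity, and (\ref{eq:full}) has the usual ultraviolet problems of general relativity. Any completion of it with a flat-space limit of the kind considered here must keep isospin out of the gravitational angular momentum.

\end{document}
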